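\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\stc}{{\rm sc}}
\newcommand{\ins}[1]{\mathsf{#1}}

\begin{document}
\title{Tight Bounds for the Frobenius Problem in a Free Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a finite set of words over a fixed alphabet of $\sigma\ge2$ letters, and suppose that $S^*$ omits only finitely many words. We determine how long an omitted word can be. If the words of $S$ have length at most $n$, the answer is $\Theta((2\sigma)^n/n^{\log_2\sigma})$, which is $\Theta(4^n/n)$ in the binary case. If their total length is at most $m$, the answer is $2^{\Theta(\sqrt m)}$. Both results improve the previous upper and lower bounds. We also show that the star of any set of total length $m$ has state complexity $2^{O(\sqrt m)}$, matching a known lower bound.
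\end{abstract}

\section{Introduction}

Positive integers $x_1,\ldots,x_k$ with no common factor generate, under addition, all but finitely many natural numbers. The {\it Frobenius problem} asks for the largest exception $g(x_1,\ldots,x_k)$. This number is at most quadratic in the largest generator, and the formula $g(x_1,x_2)=x_1x_2-x_1-x_2$ shows that quadratic growth occurs.

Kao, Shallit, and Xu \cite{KSX} replaced the integers by a finite set $S$ of words over an alphabet $\Sigma$, and addition by concatenation. When $S^*$ is co-finite, the analogue of $g$ is the length of the longest word outside $S^*$. Fix $\sigma=|\Sigma|\ge2$. We write ${\cal L}(n)$ for the largest value of this length when all words of $S$ have length at most $n$, and ${\cal L}'(m)$ for its largest value when their lengths sum to at most $m$. The best earlier bounds that we know of are the following.

\begin{itemize}
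\item Kao, Shallit, and Xu proved ${\cal L}(n)=O((2\sigma)^n)$ and constructed binary examples with omitted words of length $\Omega(n^22^{n/2})$.

\item For sets with just two word lengths $\ell<n$, later work \cite{Xu1,Xu2} gave the sharp bound $g(\ell,\ell\sigma^{n-\ell}+n-\ell)$, by means of multi-shift de Bruijn sequences. The best choices of $\ell$ give examples of order $\sigma^n$.

\item Mika and Szyku{\l}a \cite{MS} showed that testing $S^*$ for co-finiteness is PSPACE-complete. They proved the lower bound $2^{\Omega(m^{1/5})}$ and the upper bound $1+(m+1)2^n$, which is $2^{O(m)}$ in terms of $m$ alone.
\end{itemize}

Our aim is to close both gaps. We prove that
\[
{\cal L}(n)=\Theta\left(\frac{(2\sigma)^n}{n^{\log_2\sigma}}\right)
\qquad\text{and}\qquad
{\cal L}'(m)=2^{\Theta(\sqrt m)}.
\]
The first estimate is our main result (Theorem~\ref{main}). The second (Theorem~\ref{total}) uses a new bound on state complexity (Theorem~\ref{sc}). Implied constants may depend on $\sigma$.

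\section{Notation and basic facts}

Let $\Sigma=\{0,1,\ldots,\sigma-1\}$. Throughout, $S$ is a finite nonempty set of nonempty words. A {\it position} in a word is a boundary between letters, so a finite word $w$ has positions $0,\ldots,|w|$. The factor between positions $i$ and $j$ is $w[i,j]$; it has length $j-i$. Position $i$ is {\it reachable} if $w[0,i]\in S^*$. The {\it state complexity} $\stc(S^*)$ is the number of Myhill--Nerode classes of $S^*$.

Let $V(w)$ be the set of suffixes of $w$ that are proper prefixes of words of $S$, and let $A(w)$ consist of those members of $V(w)$ that start at a reachable position of $w$.

\begin{lemma}\label{basic}
The set $A(w)$ determines the class of $w$. If $S^*$ is co-finite and $x\notin S^*$, then the prefixes of $x$ lie in distinct classes; in particular, $|x|<\stc(S^*)$.
\end{lemma}

\begin{proof}
By considering the last cut of a factorization at or before position $|w|$, we see that $wz\in S^*$ if and only if $vz\in S^*$ for some $v\in A(w)$. If $x=uvz$, where $v$ is nonempty and $u$ is equivalent to $uv$, then $S^*$ omits all of $uv^*z$.
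\end{proof}

\section{State complexity results}

For sets of total length $m$, it was shown in \cite{KSX} that $\stc(S^*)\le 2^m$ and that $\stc(S^*)$ can be $2^{\Omega(\sqrt m)}$. We show that the lower bound is the correct one. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. The pumping of cycles at the end of the proof is in the spirit of Chrobak's work on unary automata \cite{Ch}.

\begin{theorem}\label{sc}
If the words of $S$ have total length $m$, then $\stc(S^*)\le2^{O(\sqrt m)}$.
\end{theorem}

\begin{proof}
Put $r=\lceil\sqrt m\rceil$. We count the sets $A(w)$. There are at most $m$ choices for $V=V(w)$, since its longest member determines it. Fix $V$, and call $v\in V$ {\it periodic} if $|v|\ge2r$ and $v$ has a period at most $r$.

If two members of $V$ are prefixes of the same $x\in S$, then the difference of their lengths is a period of the longer one. So each $x$ accounts for at most $|x|/r$ non-periodic members of length at least $2r$. Thus $V$ has at most $3r$ non-periodic members, and there are at most $2^{3r}$ choices for the non-periodic part of $A(w)$.

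Suppose $V$ has periodic members. It then determines the last $2r$ letters of $w$; let $p\le r$ be their least period. By the theorem of Fine and Wilf, all periodic members of $V$ have period $p$. Write $w=w_0z$, where $z$ is the longest suffix with period $p$. Then $z$ is a prefix of an infinite word $\zeta$ of least period $p$, for which there are at most $p$ choices.

Let $E$ be the set of $e\in[0,|z|]$ such that either $e=0$ and $w_0\in S^*$, or $w_0\zeta[0,e]$ has a factorization over $S$ whose last factor $x$ is longer than $e$. If $e\ge r$, the maximality of $z$ shows that $\zeta[0,e]$ is the longest suffix of $x$ with period $p$, so $x$ determines $e$. At most $r$ words of $S$ are longer than $r$. Hence there are at most $2^{2r}$ choices for $E$, and $E\subseteq[0,m]$.

Fix $\zeta$ and $E$, and define
\[
R=\{t: \zeta[e,t]\in S^*\text{ for some }e\in E,\ e\le t\},
\qquad R_t=\{i\in[0,m]:t-i\in R\}.
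\]
For $t\le|z|$ we have $w_0\zeta[0,t]\in S^*$ exactly when $t\in R$. So $R_{|z|}$ determines the periodic part of $A(w)$, and it remains to count the sets $R_t$.

Form a directed graph on the residues modulo $p$, with an edge labeled $x$ from $i$ to $i+|x|$ whenever $x\in S$ occurs in $\zeta$ at position $i$. Choose a maximal family of vertex-disjoint simple cycles, and let $pa_1,\ldots,pa_s$ be the lengths of their labels. Together these cycles have at most $p$ edges. A word of length at least $p$ labels at most one edge of the graph, so $\sum pa_i\le p^2+m\le2r^2$. By the Cauchy--Schwarz inequality,
\[
\sum\ln a_i\le\sum\sqrt{a_i}\le\Bigl(p\sum a_i\Bigr)^{1/2}\le\sqrt2\,r.
\]
Thus $W=p\prod a_i$ is at most $2^{O(r)}$.

If $t\in R$ and $t\ge(p+1)m$, a factorization witnessing this is a walk with at least $p$ edges. It contains a cycle, so it meets one of the chosen cycles. Inserting copies of the latter gives $t+W\in R$. Hence $R_t\subseteq R_{t+W}$ for $t\ge(p+2)m$. A chain of subsets of $[0,m]$ has at most $m+2$ members, so there are at most $(p+2)m+(m+2)W\le2^{O(r)}$ sets $R_t$.
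\end{proof}

\section{Longest word omitted}

In this section $n$ is sufficiently large in terms of $\sigma$. We begin with the upper bound. The automaton of \cite{KSX} remembers about $n$ letters and $n$ reachability bits. A typical string of $n$ bits contains about $\log_2n$ consecutive zeros, and when these are the oldest bits in memory, the corresponding letters can be forgotten. This saves a factor $\sigma^{\log_2n}=n^{\log_2\sigma}$.

\begin{theorem}\label{upper}
${\cal L}(n)=O((2\sigma)^n/n^{\log_2\sigma})$.
\end{theorem}

\begin{proof}
Let $q_\ell$ be the proportion of binary words of length $\ell$ avoiding $0^e$. For $\ell>e$ we have $q_{\ell-1}-q_\ell=2^{-e-1}q_{\ell-e-1}\ge2^{-e-1}q_{\ell-1}$. Consequently, for all $\ell$,
\begin{equation}\label{runs}
q_\ell\le\exp(-(\ell-e)2^{-e-1})\le2\exp(-\ell2^{-e-1}).
\end{equation}

Let the words of $S$ have length at most $n$, let $S^*$ be co-finite, and let $x\notin S^*$. Put $b_i=1$ if position $i$ of $x$ is reachable, and $b_i=0$ otherwise. Let $G=\lfloor\log_2n\rfloor$. For $0\le d\le G$, call $t$ a {\it $d$-position} if $d\le t\le|x|-n$ and $b_i=0$ for $t-d\le i<t$. For such $t$, the pair
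\[
\bigl(x[t,t+n-d],\ b_tb_{t+1}\cdots b_{t+n-d-1}\bigr)
\]
determines $A(x[0,t+n-d-1])$. By Lemma~\ref{basic}, distinct $d$-positions give distinct pairs.

For $d<G$ put $\ell_d=\lceil2^{(G+d)/2}\rceil$. Then $\ell_d\le n-G$ and $\sum_{d<G}\ell_d\le3n$. Call a $d$-position $t$ {\it terminal} if $d=G$, or if $b_t\cdots b_{t+\ell_d-1}$ avoids $0^{d+1}$. Counting pairs with (\ref{runs}), and writing $j=G-d$, we find that the number of terminal positions, over all $d$, is at most
\[
2(2\sigma)^{n-G}\sum_{j\ge0}(2\sigma)^j\exp(-2^{j/2}/4)=O((2\sigma)^{n-G}).
\]
If a $d$-position $t\le|x|-n-\ell_d$ is not terminal, there is a $(d+1)$-position in $(t,t+\ell_d]$. Every $t\le|x|-4n$ is a $0$-position, so there is a terminal position in $[t,t+3n]$. Therefore $|x|=O(n(2\sigma)^{n-G})$, as required.
\end{proof}

The rest of the section is devoted to matching examples. The omitted word will record a long computation. About $n-\log_2n$ letters of its memory are written in the word, and about $n$ further bits are stored in the pattern of reachable positions. We arrange that the number of stored $1$'s never falls, and that it must eventually rise unless the word follows a certain terminating program.

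We first need a way to carry bits along a word. We use the move-to-front rule familiar from data compression \cite{BSTW}. The resulting modification of $\Sigma^M$ is related to C\'esari's internal transformations of bifix codes \cite{Ce}; see \cite[Chapter 6]{BPR}.

Let $K\le M$, and let $X$ be a set of nonempty words shorter than $M$. A position $t$ of a bi-infinite word $y$ is {\it exceptional} if a word of $X$ ends there. Let $\rho(t)$ be the length of the shortest such word, or $M$ if there is none. Call $X$ {\it sparse} if, in every $y$, any $2M$ consecutive positions include at most $K$ exceptional ones.

Give position $i$ {\it rank} $1$ at time $i+1$. If its rank at time $t$ is less than $\rho(t)$, its rank at time $t+1$ is one larger. If its rank is greater than $\rho(t)$, it is unchanged. If its rank equals $\rho(t)$, then $i$ {\it leaves}, and we put $\varphi(i)=t$. We say that $i$ is {\it waiting} at the times $t$ with $i<t\le\varphi(i)$.

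\begin{lemma}\label{tracks}
Suppose $X$ is sparse.
\begin{itemize}
\item[(a)] We have $\rho(\varphi(i))\le\varphi(i)-i\le M+K$ for all $i$.
\item[(b)] At each time exactly $M$ positions are waiting, with ranks $1,\ldots,M$ from right to left. Hence $\varphi$ is a bijection with $M$ orbits.
\item[(c)] There is a set $C$ of words of length at most $M+K$, independent of $y$, such that $\varphi(i)=j$ if and only if $y[i,j]\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The rank of $i$ at time $t$ is at most $\min(M,t-i)$. At each non-exceptional time, $i$ leaves or its rank increases, and any $M+K$ consecutive times include at least $M$ such times.

(b) Start at any time $t_0$ with a list of $M$ dummy entries. At each time $t\ge t_0$, delete entry number $\rho(t)$ and insert $t$ at the front. Places in the list obey the rule for ranks. After $M+K$ steps the dummies have left, as have all positions before $t_0$, and from then on the list consists of the waiting positions. Finally, each orbit has exactly one waiting position at each time.

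(c) To compare a rank $r\le t-i$ with $\rho(t)$, we need only the $r$ letters before $t$. So $y[i,j]$ determines whether $\varphi(i)=j$.
\end{proof}

A {\it coloring} of a word assigns a color $c_i\in\{0,1\}$ to each position. A {\it span} of a colored word $y$ is an interval $[i,j]$ with $0<j-i\le n$, $c_i=1$, and $c_j=0$. Its {\it label} is $y[i,j]$.

\begin{lemma}\label{criterion}
Suppose $X$ is sparse, $M+K\le n$, and $C\subseteq S$. If $S^*$ is not co-finite, there is a periodic bi-infinite colored word in which both colors occur, $c_{\varphi(i)}=c_i$ for all $i$, and no span has its label in $S$.
\end{lemma}

\begin{proof}
Take a very long $w\notin S^*$, and give color $1$ to exactly its reachable positions. No span has its label in $S$. Extend $w$ arbitrarily to define $\varphi$. Within $w$, colors never decrease along an orbit, so at most $M$ occurrences of words of $C$ have ends of different colors. Also, within $w$, the orbit of $0$ has color $1$ and that of $|w|$ has color $0$. So every factor of length $n$ carries both colors.

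If $w$ is long enough, some interval free of those $M$ occurrences contains two equal colored factors of length $n$, starting at $t<t'$, say. Repeat the colored segment from $t$ to $t'$ periodically. Every colored factor of length $n$ of the result occurs in that interval. By Lemma~\ref{tracks}(c), the required properties depend only on these factors.
\end{proof}

We now fix the parameters
\begin{gather*}
K=500,\qquad k=\lceil\log_\sigma n\rceil+2,\qquad
\gamma=\lceil\log_2n\rceil+2,\qquad h=13k+3,\\
M=n-4K,\qquad N=M-\gamma-K,\qquad P=M-30,\qquad D=N-30.
\end{gather*}
Note that $k\le\gamma$. Let $U$ be the set of words of length $N-h-5$ avoiding $1^k$. Call $T=T_0\cdots T_{P-1}\in\{0,1\}^P$ {\it good} if $TT$ avoids $0^\gamma$ and $1^\gamma$. Since $n\sigma^{-k}\le1/2$ and $P2^{1-\gamma}\le1/2$, union bounds give
\begin{equation}\label{count}
|U|\ge\tfrac12\sigma^{N-h-5},\qquad |\{T:T\text{ is good}\}|\ge2^{P-1}.
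\end{equation}

\medskip\noindent{\it The program.}
Our nondeterministic program has variables $T\in\{0,1\}^P$ and $u\in U$. The tests $\ins{zero}(j)$ and $\ins{one}(j)$ can be passed only if $T_j=0$ and $T_j=1$, respectively. For $j<P-1$, the instruction $\ins{swap}(j)$ exchanges $T_j$ and $T_{j+1}$. The instruction $\ins{inc}(i)$ replaces $u$ by any member of $U$ with the same first $i-1$ letters and a larger $i$th letter, and $\ins{reset}$ replaces $u$ by any member of $U$. The program repeats the following {\it pass}.
\begin{enumerate}
\item Wait, changing nothing.
\item Check that $T$ is good, by guessing and testing the successive bits of $TT$ while remembering the length of the current run.
\item Do one of the following, for any choice of $i$ or $j$:
\begin{itemize}
\item[(a)] $\ins{inc}(i)$;
\item[(b)] $\ins{zero}(j)$, at most $P^2$ swaps among $T_j,\ldots,T_{P-1}$, $\ins{one}(j)$, $\ins{reset}$;
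\item[(c)] $\ins{zero}(j)$, $\ins{one}(j)$, at most $P^2$ arbitrary swaps, $\ins{reset}$.
\end{itemize}
\end{enumerate}
Branch (c) can be completed only if a bit is raised from $0$ to $1$ from outside the program. That will happen in our long word, but it cannot happen in the periodic word of Lemma~\ref{criterion}.

The program has a flowchart with $O(n^4)$ nodes, each carrying one instruction, in which every cycle passes through the single wait node. Let $R$ be the largest multiple of $P$ not exceeding $n^{12}$. Form the {\it control graph} by replacing the wait node with a directed path of $R$ {\it clock vertices}, and every other node with a directed path of $P$ vertices. Edges enter these paths at their first vertex and leave at their last. Number the vertices of each path from $0$, and give vertex $\tau$ the {\it offset} $\tau D\bmod P$. Every edge then adds $D$ to the offset, modulo $P$.

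Choose two disjoint $n$-element subsets of $\Sigma^{k-1}$, whose members we call {\it digits} and {\it symbols}. Each vertex receives a name $(z_1,\ldots,z_{12})$. Clock vertex $\tau$ is named by the twelve base-$n$ digits of $\tau$, least significant first. The $O(n^5)$ other vertices are named by distinct $6$-tuples of symbols, written twice. The purpose of the long wait is to recover the factor of about $n^{12}$ lost by writing these names.

\medskip\noindent{\it The encoding.}
A {\it block} is a word of length $N$ of the form
\[
\underbrace{1^k\,001\,0z_1\,0z_2\cdots0z_{12}}_{\text{header, of length }h}\ 0u\,0e\,00,
\]
where $(z_1,\ldots,z_{12})$ names a vertex, $u\in U$, and $e$ is an arbitrary letter. (The letter $e$ is used only in Section~\ref{number}.) An occurrence of $1^k$ is a {\it marker}, and a block with its initial marker removed is a {\it body}. A {\it text} is a finite or bi-infinite concatenation of blocks. It {\it follows a walk} if its successive headers name a walk in the control graph. The {\it phase} of a position in a text is its distance from the start of a block, reduced modulo $N$. Markers in a text start only at phase $0$.

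Put $p_j=k+3+jk$ for $0\le j\le12$, so that $0z_j$ lies between phases $p_{j-1}$ and $p_j$. Positions of phases
\[
k,\ p_0,\ p_1,\ \ldots,\ p_{12},\ N-1
\]
are {\it $1$-anchors}, and the positions immediately after them are {\it $0$-anchors}. This accounts for $30$ phases. The other $D$ phases give the {\it data positions}. Those of phases $h+2,\ldots,N-2$ are called {\it inner}. In a block whose vertex has offset $o$, give the data positions the {\it indices} $o,o+1,\ldots,o+D-1$ modulo $P$, from left to right. These are distinct. In a text that follows a walk, indices run cyclically through all the data positions.

We assign each instruction of the flowchart to one vertex of the corresponding path; the other vertices do nothing. For $\ins{one}(j)$ and $\ins{swap}(j)$, choose a vertex whose blocks have adjacent inner positions of indices $j,j+1$ modulo $P$. For $\ins{zero}(j)$, choose a vertex such that the preceding block in a walk has an inner position of index $j$. In each case, call this position of index $j$ the {\it target}. The header determines where the target lies. Other instructions are assigned arbitrarily.

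These choices are possible because $j-\tau D\bmod P$ advances in steps of $P-D=O(\log n)$ as $\tau$ increases. It therefore visits the interval of $N-h-4$ values corresponding to phases $h+2,\ldots,N-3$, and it depends only on $\tau\bmod P$.

Let $y$ range over bi-infinite texts, and define $X=X_1\cup X_2$ by
\[
X_1=\{y[t-N,t]:t\text{ is an anchor}\},\qquad
X_2=\{y[t-M+1,t]:t\text{ is a swap target}\}.
\]

\begin{lemma}\label{motion}
The set $X$ is sparse, and $\varphi$ has the following properties.
\begin{itemize}
\item[(a)] In any bi-infinite word $y$, call $i$ {\rm short} if $y[i,i+N]\in X_1$. If $i$ is short, then $\varphi(i)=i+N$. Otherwise $\varphi(i)\ge i+M-1$. No $K+1$ consecutive positions are all short.
\item[(b)] In a bi-infinite text, the short positions are the anchors. Number the data positions consecutively. Then $\varphi$ sends number $s$ to number $s+P$, except that the images of numbers $s$ and $s+1$ are exchanged when number $s+P$ is a swap target.
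\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be exceptional in an arbitrary $y$. Since no anchor or target is strictly inside a marker, $y[t-N,t]$ contains exactly one marker. Let it start at $\mu(t)$. A given marker arises in this way from at most $31$ positions $t$: there are $30$ anchor phases, and for a word of $X_2$ the header is visible and determines $t$. An interval of length $(N-k)/2$ cannot contain three values $\mu(t)$, since for the middle one, $[t-N,t-k]$ would contain another. As $t$ ranges over $2M$ consecutive positions, $\mu(t)$ lies in an interval of length $3n$, which is covered by seven such intervals. So there are at most $7\cdot2\cdot31<K$ exceptional positions.

(a) The only possible values of $\rho$ are $N$, $M-1$, and $M$. So $i$ has rank $N$ at time $i+N$, and leaves then exactly when it is short. Otherwise it leaves with rank at least $M-1$. The last claim follows from sparseness.

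(b) The marker in a word of $X$ fixes its phase, and a word of $X_2$ contains the relevant header. So the exceptional positions in a text are exactly the anchors, where $\rho=N$, and the swap targets, where $\rho=M-1$. At each time, $30$ anchors are waiting, all of rank at most $N$, together with $P$ data positions. When the time is a data position, the leftmost of these $P$ leaves. The exception is a swap target $t$, when the second from the left leaves, and the leftmost leaves at time $t+1$. Thus the data positions pass through a queue of length $P$ in order, apart from the stated exchanges.
\end{proof}

We can now define our set of words. A {\it model} is a finite colored text that follows a walk and satisfies these conditions:
\begin{itemize}
\item[(M1)] Every $1$-anchor has color $1$, and every $0$-anchor has color $0$.
\item[(M2)] No span has its label in $C$.
\item[(M3)] Targets of $\ins{one}$ have color $1$, and targets of $\ins{zero}$ that lie in the text have color $0$.
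\item[(M4)] The words $u$ of consecutive blocks are equal, unless the second block carries $\ins{inc}(i)$ or $\ins{reset}$, in which case they are related as that instruction prescribes.
\end{itemize}
Let
\[
S_n=\{w\in\Sigma^+ : |w|\le n\text{ and }w\text{ is not the label of a span in any model}\}.
\]
By (M2) we have $C\subseteq S_n$.

\begin{lemma}\label{long}
$S_n^*$ omits a word of length $\Omega((2\sigma)^n/n^{\log_2\sigma})$.
\end{lemma}

\begin{proof}
We describe an execution of the program in which bits of $T$ may be raised from $0$ to $1$ between instructions. List the good words by their number of $1$'s, breaking ties lexicographically. For each $T$ in turn, use branch (a) to run through $U$ in lexicographic order. Then pass to the next good word $T'$ as follows, resetting $u$ to its least value. If $T$ and $T'$ have equally many $1$'s, use branch (b), with $j$ the first place where they differ. Otherwise use branch (c): choose $j$ with $T_j=0$, raise this bit and enough others between the two tests, and rearrange the result into $T'$.

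Write this execution as a text $x$, with one block for each vertex visited, recording the value of $u$ after that vertex. Every pass takes at least $R\ge n^{12}/2$ blocks. Since $\sigma^h=\Theta(n^{13})$, (\ref{count}) gives
\[
|x|=\Omega(N n^{12}\,2^P\sigma^{N-h})=\Omega(2^n\sigma^{n-\gamma})
=\Omega((2\sigma)^n/n^{\log_2\sigma}).
\]

Color the anchors as in (M1), and color a data position of index $j$ with the value of $T_j$ after its block. Then (M3) and (M4) hold. To check (M2), extend $x$ periodically and apply Lemma~\ref{motion}(b). Anchors are sent to anchors of the same color. A data position $t$ of index $j$ is the image of the previous position of index $j$, unless $t$ is a swap target or its right neighbor. Outside these two cases, $T_j$ can only have been raised in the meantime. In these two cases the preimages are exchanged, just as the bits are. So colors never decrease along $\varphi$ within $x$, and $x$ is a model.

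The word $x[k,|x|]$ starts with color $1$ and ends with color $0$. Any factorization of it into words of length at most $n$ therefore uses the label of a span. Hence it is not in $S_n^*$.
\end{proof}

\begin{lemma}\label{cofinite}
$S_n^*$ is co-finite.
\end{lemma}

\begin{proof}
Suppose not, and let $y$, with coloring $c$, be the periodic word of Lemma~\ref{criterion}. By the definition of $S_n$, every span of $y$ has a {\it copy}: a span in a model with the same label. Since $\varphi$ preserves colors and $n=M+4K$, we have the following source of spans:
\begin{equation}\label{span}
\text{if $c_i=1$, $c_j=0$, $j\le i+3K$, and $\varphi(j)>i$, then $[i,\varphi(j)]$ is a span.}
\end{equation}
We show that $y$ encodes a periodic execution of the program, and that this is impossible.

\medskip\noindent{\it Step 1: some span is labeled by a body.}
Call a marker of $y$ {\it live} if it is contained in a span. If a marker $[\mu,\mu+k]$ lies in a span $[i,j]$, then $c_\mu=0$, since otherwise $[\mu,j]$ would be a span whose copy starts at a $0$-anchor. Similarly $c_{\mu+k}=1$. In particular $j>\mu+k$, so the letter after the marker is $0$.

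Live markers exist. Indeed, choose $i$ with $c_i=1$ and $c_{i+1}=0$. The label of the span $[i,\varphi(i+1)]$ either contains a word of $X_1$ or is a factor of a text of length at least $M>N+k$. Either way it contains a marker.

Let a live marker start at $\mu$. If $\mu$ is short, then $y[\mu,\mu+N]$ is a block and $c_{\mu+N}=0$, so $[\mu+k,\mu+N]$ is the desired span. Suppose $\mu$ is not short. The span $[\mu+k,\varphi(\mu)]$ has length at least $M-1-k\ge N$ and begins with the letter $0$. Its copy shows that it contains a marker starting at some $\mu'$ with $\mu<\mu'\le\mu+N$. This marker is live. Put $q=\varphi^{-1}(\mu'+k)$, so that $c_q=1$. If $q$ is short, then $y[q,\mu'+k]$ is a body followed by a marker, and $[q,\mu']$ is the desired span.

It remains to exclude the case where neither $\mu$ nor $q$ is short. Then
\[
\mu'+k-M-K\le q\le\mu'+k-M+1<\mu.
\]
Let $i\ge q$ be the last position of color $1$ before $\mu$. If $\mu\le i+3K$, put $j=\mu$. Otherwise choose a position $j\in[i+K+1,i+2K+1]$ that is not short; then $\varphi(j)\ge q+K+M$. In both cases $c_j=0$ and $\varphi(j)\ge\mu'+k$. By (\ref{span}), $[i,\varphi(j)]$ is a span containing both markers. Its copy shows that $\mu'=\mu+N$ and that $y[\mu,\mu']$ is a block. Thus $\mu$ is short, a contradiction.

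\medskip\noindent{\it Step 2: $y$ is a text satisfying (M1).}
Delete either the first or the last letter of a body. The resulting word begins and ends with $0$, has length $N-k-1$, and contains no marker. In a text it must therefore lie inside a body, starting at phase $k$ or $k+1$. Bodies begin with $001$, so its first two letters decide which. Thus each of these two words occurs in texts only at its original phase, and the same follows for the body itself.

Let $[\mu+k,\mu+N]$ be a span labeled by a body. Then $c_{\mu+k+1}=0$, since otherwise deleting the first letter would give a span whose copy starts at a $0$-anchor. Deleting the last letter shows in the same way that $c_{\mu+N-1}=1$.

The span $[\mu+k,\varphi(\mu+k+1)]$ starts with the body and has length greater than $N$. So a live marker starts at $\mu+N$, and $c_{\mu+N+k}=1$. The span $[\mu+N-1,\varphi(\mu+N)]$ contains this marker and reaches at least $\mu+2N$, so $y[\mu+N,\mu+2N]$ is a block. Hence $\mu+N$ is short, and $c_{\mu+2N}=c_{\mu+N}=0$. Thus $[\mu+N+k,\mu+2N]$ is again a span labeled by a body. By induction and periodicity, $y$ is a text whose anchors of phases $0,k,k+1,N-1$ have the correct colors.

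Now let any block start at $\mu$. If $c_{\mu+p_j}=0$, then $[\mu-1,\mu+p_j]$ is a span. If $c_{\mu+p_j+1}=1$, then $[\mu+p_j+1,\mu+N+k+1]$ is a span. Either span contains a marker, so its copy has the same phases and violates (M1). Hence all anchors have the correct colors.

\medskip\noindent{\it Step 3: $y$ follows a walk.}
Let $z,z'$ be the names in the blocks starting at $\mu,\mu+N$. For $1\le j\le12$, the interval $[\mu+p_{j-1},\mu+N+p_j+1]$ is a span, of length $N+k+1\le n$. Its copy supplies an edge of the control graph whose tail has a name ending in $z_j,\ldots,z_{12}$ and whose head has a name beginning with $z'_1,\ldots,z'_j$.

If neither $z$ nor $z'$ is a clock vertex, the edge for $j=7$ goes from $z$ to $z'$, because either half of such a name determines it. If only $z'$ is a clock vertex, then $j=12$ shows that it is the first one, and $j=1$ shows that $z$ has an edge to it. If only $z$ is a clock vertex, then $j=1$ shows that it is the last one, and $j=12$ shows that it has an edge to $z'$. Finally, suppose both are clock vertices. Then $j=1$ shows that $z$ is not the last. For each $j$, the edge shows that $z'_j\equiv z_j+1\pmod n$ if the digits $z'_1,\ldots,z'_{j-1}$ are all zero, and that $z'_j=z_j$ otherwise. So $z'$ is the successor of $z$.

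\medskip\noindent{\it Step 4: the variable $T$.}
Let the block starting at $\mu$ carry a test with target $t$. If the test is $\ins{one}(j)$ and $c_t=0$, then $[\mu-1,t]$ is a span. If it is $\ins{zero}(j)$ and $c_t=1$, then $[t,\mu+h+1]$ is a span. Either span contains the header, so its copy violates (M3). Hence $y$ satisfies (M3).

After each block, define $T_j$ to be the color of the most recent data position of index $j$. By Lemma~\ref{motion}(b) and the identity $c_{\varphi(i)}=c_i$, the word $T$ changes exactly as the swaps prescribe. By (M3), it passes every test. The walk is periodic, so it splits into passes. Branch (c) cannot occur, branch (b) increases $T$ lexicographically, and branch (a) preserves $T$. Since the sequence of values of $T$ is periodic, only branch (a) occurs. Thus $T$ is constant, and the check in each pass shows that it is good.

\medskip\noindent{\it Step 5: the variable $u$.}
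Let $y[t,t+1]$ be a letter of the word $u$ in some block. The interval $[t-\gamma-29,t]$ contains at least $\gamma$ data positions. Their colors are cyclically consecutive bits of $T$, so are not all equal. Hence it contains data positions $i,j$ with $c_i=1$, $c_j=0$, and $|i-j|\le31$. Since $j$ is not short,
\[
\varphi(j)\ge t-\gamma-30+M\ge t+N+1.
\]
The span $[i,\varphi(j)]$ therefore contains our letter, the next header, and the corresponding letter of the next block. The requirements of (M4) are conditions on such pairs of letters, determined by the header between them. They hold in the copies, so they hold in $y$.

As only branch (a) occurs, $u$ increases lexicographically in every pass. This contradicts the periodicity of $y$.
\end{proof}

Theorem~\ref{upper} and Lemmas~\ref{long} and~\ref{cofinite} together prove our main result.

\begin{theorem}\label{main}
For every fixed $\sigma\ge2$, we have ${\cal L}(n)=\Theta((2\sigma)^n/n^{\log_2\sigma})$. In particular, ${\cal L}(n)=\Theta(4^n/n)$ over a binary alphabet.
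\end{theorem}

By Lemma~\ref{basic}, the sets $S_n$ also show that the bound $\stc(S^*)=O((2\sigma)^n)$ of \cite{KSX} is optimal up to a polynomial factor.

\section{Longest word omitted for a given total length}

The sets $S_n$ are exponentially large, so ${\cal L}'(m)$ calls for different examples. We follow the plan of Mika and Szyku{\l}a \cite{MS}: run a binary counter by rewriting subsets, and represent their elements by positions in a run of one letter. Our savings come from using only four rules, each a permutation with tests, and from handling malformed input with few words.

A {\it command} $c$ on $\{1,\ldots,Q\}$ consists of two subsets $I_c,O_c$ and a permutation $\pi_c$. It applies to a subset $T$ if $I_c\subseteq T$ and $O_c\cap T=\emptyset$, and it then produces $\pi_c(T)$. A {\it run} is a sequence of such applications.

\begin{lemma}\label{counter}
For $\nu\ge1$ and $Q=4\nu+2$, there are four commands that admit a run of length at least $2^\nu$, but no infinite run from any subset.
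\end{lemma}

\begin{proof}
Group the elements into pairs, called cells: one cell $H$, and two rows $B_0,\ldots,B_{\nu-1}$ and $J_0,\ldots,J_{\nu-1}$. A cell has value $0$ if $T$ contains only its first element, value $1$ if $T$ contains only its second, and no value otherwise. A command can require given values, permute cells, and {\it flip} a cell by exchanging its elements. A left rotation moves cell $i$ of each row to place $i-1$ modulo $\nu$, and a right rotation undoes this. The commands are as follows.
\begin{center}
\begin{tabular}{c|l|l}
 & requirement & action\\ \hline
$c_1$ & $H=0$, $J_0=0$, $B_0=1$ & flip $J_0$ and $B_0$, then rotate left\\
$c_2$ & $H=0$, $J_0=0$, $B_0=0$ & flip $B_0$ and $H$\\
$c_3$ & $H=1$, $J_{\nu-1}=1$ & flip $J_{\nu-1}$, then rotate right\\
$c_4$ & $H=1$, all $J_i=0$ & flip $H$
\end{tabular}
\end{center}
The number of $J$-cells of value $1$ rises under $c_1$ and falls under $c_3$, so neither can be applied more than $\nu$ times in succession. The cell $H$ enforces the cyclic order $c_1^*c_2c_3^*c_4$. An infinite run would therefore use $c_4$ infinitely often.

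Between successive uses of $c_4$, the row $J$ forces the sequence $c_1^ic_2c_3^i$ for some $i<\nu$. This changes $B_0\cdots B_i$ from $1^i0$ to $0^i1$, and so adds $1$ to $\sum_{B_j=1}2^j$. That cannot happen infinitely often. If all cells start with value $0$, it can happen $2^\nu-1$ times, giving a run of length at least $2(2^\nu-1)\ge2^\nu$.
\end{proof}

\begin{theorem}\label{total}
For every fixed $\sigma\ge2$, we have ${\cal L}'(m)=2^{\Theta(\sqrt m)}$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{basic} and Theorem~\ref{sc}. For the lower bound, take the commands of Lemma~\ref{counter}, and let $\eta$ be a morphism sending the six letters $a,\#,c_1,\ldots,c_4$ to distinct words of $01\{0,1\}^3$. With $c$ ranging over the commands, put
\begin{align*}
Y&=\{a^ic:0\le i<Q\}\cup\{\#a^Qc\},\\
Z&=\{a^{Q-q}c\#a^{\pi_c(q)}:1\le q\le Q\}\cup\{\#a^Qc\#a^{\pi_c(q)}:q\in I_c\}.
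\end{align*}
No word of $\eta(Y\#)$ is a prefix of another, and the set $\Pi$ of all prefixes of these words has $O(Q)$ members. Define
\begin{align*}
F_0&=\{zd: z\in\Pi-\eta(Y\#),\ d\in\Sigma,\ zd\notin\Pi\},\\
F&=F_0\cup\{\eta(a^{Q-q}c):q\in O_c\},\\
S&=\eta(Y\cup Z)\cup F\Sigma^{\le4}.
\end{align*}
Then $S$ has $O(Q)$ words of length $O(Q)$, so its total length is $O(\nu^2)$. It suffices to show that $S^*$ is co-finite and omits a word of length at least $2^\nu$.

Suppose positions $i$ and $i+1$ of an infinite word are reachable. One of them is not followed by $01$, so it is followed by a word of $F_0$ of length $1$ or $2$. Hence $i+3,i+4,i+5$ are reachable. Repeating this argument, and using $g(3,4)=5$, we find that all positions from $i+6$ on are reachable. Since $F\cup F\Sigma\subseteq S$, it follows that $S^*F\Sigma^6\Sigma^*\subseteq S^*$.

If $S^*$ is not co-finite, there are therefore arbitrarily long words with no prefix in $S^*F$. By K\"onig's lemma there is an infinite such word. Each of its reachable positions is followed by a word of $\eta(Y\#)$, as otherwise it would be followed by a word of $F_0$. Since $\eta(Y)\subseteq S$, the infinite word has the form
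\[
\eta\bigl(v\ \#a^Qc^{(1)}\ \#a^Qc^{(2)}\cdots\bigr),\qquad v\in Y.
\]
Let $T_t$ be the set of $q\in\{1,\ldots,Q\}$ for which the position after $\eta(\#a^q)$ in the $t$th group is reachable. The start of each group is reachable, so for $c=c^{(t)}$ we have
\[
T_t\cap O_c=\emptyset,\qquad T_{t+1}\supseteq\pi_c(T_t\cup I_c).
\]
Thus $|T_t|$ is nondecreasing, and is eventually constant. From then on $I_c\subseteq T_t$ and $T_{t+1}=\pi_c(T_t)$. This is an infinite run, contrary to Lemma~\ref{counter}.

Conversely, take a run of length $s\ge2^\nu$ in which $c^{(t)}$ is applied to $T_t$, and put $w=\eta(\#a^Qc^{(1)}\cdots\#a^Qc^{(s)})$. Mark the boundaries of the groups, including both ends of $w$, and in the $t$th group mark the position after $\eta(\#a^q)$ for each $q\in T_t$. No word of $F$ occurs at a marked position, and every word of $\eta(Y\cup Z)$ that starts at a marked position ends at one. So only marked positions are reachable. They are all multiples of $5$, and hence $w[0,|w|-1]\notin S^*$.
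\end{proof}

\section{Number of omitted words}\label{number}

Let ${\cal M}(n)$ be the largest number of words omitted by a co-finite $S^*$ when the words of $S$ have length at most $n$. Doubly exponential upper and lower bounds appear in \cite{KSX}, with different bases in the inner exponential. Our examples show that the correct base is $2\sigma$.

\begin{corollary}
We have
\[
\Omega\left(\frac{(2\sigma)^n}{n^{1+\log_2\sigma}}\right)\le\log{\cal M}(n)\le
O\left(\frac{(2\sigma)^n}{n^{\log_2\sigma}}\right).
\]
\end{corollary}

\begin{proof}
The upper bound follows from ${\cal M}(n)\le\sigma^{{\cal L}(n)+1}$. In the proof of Lemma~\ref{long}, the letter $e$ can be chosen freely in each of the $|x|/N$ blocks. Each choice gives a model, and different choices give different omitted words.
\end{proof}

\section{Conclusion}

Over every fixed alphabet with at least two letters, we have found the maximum length of an omitted word to within a constant factor in terms of $n$, and its logarithm to within a constant factor in terms of $m$. The constants in our constructions are poor, and we have not tried to improve them. We do not know whether $(\log{\cal L}'(m))/\sqrt m$ converges, and a factor of $n$ still separates our bounds on $\log{\cal M}(n)$.

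\begin{thebibliography}{9}

\bibitem{BSTW} J. L. Bentley, D. D. Sleator, R. E. Tarjan, and V. K. Wei. A locally adaptive data compression scheme. {\it Comm. ACM} {\bf 29} (1986), 320--330.

\bibitem{BPR} J. Berstel, D. Perrin, and C. Reutenauer. {\it Codes and Automata}. Cambridge University Press, 2010.

\bibitem{Ce} Y. C\'esari. Sur un algorithme donnant les codes bipr\'efixes finis. {\it Math. Systems Theory} {\bf 6} (1972), 221--225.

\bibitem{Ch} M. Chrobak. Finite automata and unary languages. {\it Theoret. Comput. Sci.} {\bf 47} (1986), 149--158.

\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. {\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{KSX} J.-Y. Kao, J. Shallit, and Z. Xu. The Frobenius problem in a free monoid. arXiv:0708.3224, 2007. Conference version in {\it Proc. STACS 2008}, 421--432.

\bibitem{MS} M. Mika and M. Szyku{\l}a. The Frobenius and factor universality problems of the Kleene star of a finite set of words. {\it J. ACM} {\bf 68} (2021). arXiv:1902.06702.

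\bibitem{Xu1} Z. Xu. {\it The Frobenius Problem in a Free Monoid}. Ph.D. thesis, University of Waterloo, 2009.

\bibitem{Xu2} Z. Xu. Multi-shift de Bruijn sequence. arXiv:1004.1216, 2010.

\end{thebibliography}
\end{document}
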